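\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{fact}[lemma]{Fact}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newtheorem*{example}{Example}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\GL}{\operatorname{GL}}

\title[Generically Multiply Transitive Actions]{Generically Multiply Transitive Actions on Solvable Groups: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Berkman and Borovik proved that a faithful, definable and generically $m$-transitive action of a group of finite Morley rank on a non-trivial connected solvable group of rank at most $m$ is the natural action of $\GL_m(F)$ on $F^m$, with $F$ an algebraically closed field. We give a short proof of this theorem. Reflections are used to attach a subgroup of rank $1$ to every generic vector, and the field is built directly on that subgroup. No classification theorem and no earlier linearisation theorem is needed.
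\end{abstract}

\maketitle

\section{Introduction}

Infinite groups rarely act with a high degree of transitivity in geometry. More examples appear if one asks only for transitivity on almost all tuples. Popov \cite{popov} studied this condition for algebraic groups, and Borovik and Cherlin \cite{borche} carried it over to groups of finite Morley rank.

\begin{definition}
A definable subset $A$ of a definable set $X$ is \emph{generic} if $\rk(X\setminus A)<\rk(X)$. A definable action of a group $G$ on $X$ is \emph{generically $m$-transitive} if $G$ has a generic orbit on $X^m$.
\end{definition}

\begin{example}
If $F$ is an algebraically closed field, then $\GL_m(F)$ is generically $m$-transitive on $F^m$. The generic orbit is the set of ordered bases.
\end{example}

Borovik and Cherlin asked whether this example is extremal among actions by automorphisms on abelian groups \cite[Problems 12 and 13]{borche}. Berkman and Borovik answered both questions with the following result, in which we make explicit the tacit assumption that $V$ is non-trivial.

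\begin{theorem}[{\cite[Theorem 1]{bbsolvable}}]\label{main}
Let $V$ be a non-trivial connected solvable group of finite Morley rank, and let $m\geqslant\rk(V)$. Suppose that a group $G$ of finite Morley rank acts on $V$ by automorphisms, and that the action is definable, faithful and generically $m$-transitive. Then $V$ is abelian, $m=\rk(V)$, and there is an algebraically closed field $F$ such that $G\cong\GL_m(F)$ and the action is equivalent to the natural action on $F^m$.
\end{theorem}

The theorem controls primitive groups of affine type \cite{bbsolvable}. In that role it enters the recent proof, by Karhum\"aki and Ramsey \cite{kr}, of the Borovik--Cherlin conjecture in algebraically closed fields.

The only earlier proof known to us runs through the six papers \cite{bbgeneric,bbpseudo,bbsharp,bbnotsharp,avb,bbsolvable}; see \cite{survey} for an account. After a reduction to abelian $V$, it divides into three cases. Odd exponent is handled by induction, starting from the classification of modules of rank $2$ and $3$ \cite{deloro,bingo} and ending with an identification theorem for Chevalley groups. Exponent $2$ uses the classification of simple groups of even type \cite{abc} and Borovik's linearisation theorem \cite{avb}. The torsion-free case uses a theorem of Loveys and Wagner \cite{lw}.

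The proof given here uses none of these results. Apart from basic properties of rank, it needs only the three classical facts stated in Section~\ref{facts}. It has three steps.
\begin{enumerate}
\item Lifting a finite $2$-group to $G$ gives $m=\rk(V)$ and, when $m\geqslant2$, produces \emph{reflections}: involutions $t$ such that $(1-t)V$ has rank $1$.
\item A computation with two reflections shows that the stabiliser of a generic vector $v$ centralises a subgroup $L$ of rank $1$ containing $v$.
\item For every $w\in L$, the map $gv\mapsto gw$ extends to an endomorphism of $V$. These endomorphisms form the field $F$.
\end{enumerate}

Some ingredients are borrowed. In characteristic other than $2$, step (1) is essentially the argument of Berkman and Borovik with sign changes, Sylow $2$-subgroups and weight spaces \cite{bbsharp,bbnotsharp}; in characteristic $2$ we replace sign changes by unitriangular matrices. Lemma~\ref{fitting} is a form of Fitting's lemma, and the identity behind it is used similarly in \cite[Fact 3.3]{bbnotsharp}. Step (3) ends with two familiar devices: Weil's extension of a generically defined homomorphism, and Schur's lemma as it is used in Zilber's field theorem. What we believe to be new is step (2), together with the use of reflections to prove additivity in step (3).

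\section{Useful Facts}\label{facts}

Everything takes place in one structure of finite Morley rank. Groups act on the left, definably and by automorphisms. We write $G_v$ for the stabiliser of $v$, and $G_v^\circ$ for its connected component.

We use the basic theory in \cite[Chapters 4 and 5]{bn} freely. In particular, definable subgroups satisfy the descending chain condition, an injective definable endomorphism is surjective, and the derived subgroup of a connected group is definable and connected. A group is connected if and only if it has Morley degree $1$; in a connected group, every definable subset is generic or has generic complement.

\begin{fact}[Reineke; {\cite[Corollary 6.6]{bn}}]\label{reineke}
A connected group of Morley rank $1$ is abelian.
\end{fact}

\begin{fact}[Macintyre; {\cite[Theorem 8.1]{bn}}]\label{macintyre}
An infinite field of finite Morley rank is algebraically closed.
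\end{fact}

\begin{fact}[{\cite[Section I.6]{abc}, \cite{pw}}]\label{sylow}
Let $H$ be a definable normal subgroup of a group $N$ of finite Morley rank. The Sylow $2$-subgroups of $N$ are locally finite, and their images in $N/H$ are the Sylow $2$-subgroups of $N/H$. Hence, if $N/H$ is a finite $2$-group, then $N=HP$ for some finite $2$-subgroup $P$.
\end{fact}

The next lemma collects standard remarks on generic orbits; compare \cite{borche,bbsharp}. We keep its notation $A_r$ throughout.

\begin{lemma}\label{orbits}
Let $G$ act generically $m$-transitively on a non-trivial connected group $V$, and let $1\leqslant r\leqslant m$. Then $G$ has a unique generic orbit $A_r$ on $V^r$, namely the projection of $A_m$ to any $r$ coordinates. Moreover:
\begin{enumerate}
\item[(a)] $G^\circ$ is transitive on $A_r$.
\item[(b)] If $U<V$ is a proper definable $G$-invariant normal subgroup, then $G$ is generically $m$-transitive on $V/U$.
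\item[(c)] If $r\geqslant2$ and $v\in A_1$, then $\{y\in V^{r-1}:(v,y)\in A_r\}$ is a generic orbit of $G_v$.
\item[(d)] If $V$ is a vector space over a prime field $k$, then $A_r$ is invariant under the action of $\GL_r(k)$ on $V^r$.
\end{enumerate}
\end{lemma}

\begin{proof}
Two generic sets meet, and a surjective definable homomorphism takes generic sets to generic sets. This gives the first assertion and (b). The finitely many $G^\circ$-orbits in $A_r$ have equal rank and $A_r$ has degree $1$, which gives (a). The fibres of $A_r\to A_1$ are orbits of point stabilisers. They are permuted transitively by $G$, so they all have rank $(r-1)\rk(V)$, which gives (c). Finally, elements of $\GL_r(k)$ are definable bijections of $V^r$ commuting with $G$, so (d) follows from uniqueness.
\end{proof}

\section{Reflections}\label{reflections}

In this section $G$ acts, not necessarily faithfully, on a connected abelian group $V$ of rank $n\geqslant1$ which has prime exponent or is torsion-free. In the second case all definable subgroups of $V$ are divisible, hence connected. So in both cases $V$ is a vector space over a prime field $k$, and its non-trivial quotients by definable subgroups are groups of the same kind.

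\begin{definition}
A \emph{line} is a connected definable subgroup of $V$ of rank $1$. An element $t\in G$ is a \emph{reflection} if $t^2$ acts trivially and $L_t=(1-t)V$ is a line.
\end{definition}

A reflection $t$ acts on $L_t$ as $-1$. Thus in characteristic $2$ our reflections are transvections.

\begin{lemma}\label{fitting}
Suppose that $g\in G$ fixes a vector $v\neq0$. Then $v\notin(g-1)^jV$ for some $j$. In particular, if $g$ normalises a line containing $v$, then $g$ centralises that line.
\end{lemma}

\begin{proof}
We claim that the ascending chain of subgroups $K_j=\ker(g-1)^j$ is eventually constant. In characteristic $0$ this holds because the $K_j$ are connected. In characteristic $p$, the descending chain condition gives a power $q$ of $p$ such that $C_G(K_j)=C_G(K_q)$ for all $j\geqslant q$. As $g^q-1=(g-1)^q$, we have $K_q=C_V(g^q)$. So $g^q$ centralises $K_q$, hence every $K_j$, and therefore $K_j\leqslant K_q$ for all $j$.

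If $v=(g-1)^ju$, then $u\in K_{j+1}\setminus K_j$. By the claim, this is impossible for large $j$. Finally, if $g$ normalises a line $L\ni v$, then $(g-1)L$ is $0$ or $L$, and we have just excluded $L$.
\end{proof}

\begin{lemma}\label{pair}
Let $s$ and $t$ be reflections, and suppose that $t$ fixes a non-zero vector of $L_s$. Then $t$ centralises $L_s$, or $s$ centralises $L_t$.
\end{lemma}

\begin{proof}
If not, then $(1-t)L_s=L_t$ and $(1-s)L_t=L_s$. Put $g=-ts$. For $w\in L_s$ we have $sw=-w$, so
\[
(2-g-g^{-1})w=2w-tw+stw=(1-s)(1-t)w.
\]
Hence $2-g-g^{-1}=-g^{-1}(g-1)^2$ maps $L_s$ onto itself, and so $L_s\leqslant(g-1)^jV$ for all $j$. But $g$ fixes the given vector of $L_s$. This contradicts Lemma~\ref{fitting}, applied to the group $G\times\{\pm1\}$.
\end{proof}

\begin{proposition}\label{existence}
Suppose that $G$ is generically $m$-transitive on $V$. Then $m\leqslant n$. If $m=n\geqslant2$, then for every $(a,b)\in A_2$ there is a reflection $t$ with $ta=a+b$; in particular, $b\in L_t$.
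\end{proposition}

\begin{proof}
Take $(v_1,\dots,v_m)\in A_m$, and let $E$ be the $k$-span of the $v_i$. Since $0\notin A_1$, Lemma~\ref{orbits}(d) shows that the $v_i$ are linearly independent. It also shows that every element of $\GL(E)$ is induced by an element of $G$.

Let $D\leqslant\GL(E)$ consist of the diagonal matrices with entries $\pm1$ if $\operatorname{char}k\neq2$, and of the lower unitriangular matrices if $\operatorname{char}k=2$. Then $D$ is a finite $2$-group. The elements of $G$ which induce an element of $D$ form a finite extension of the definable group $C_G(v_1,\dots,v_m)$. By Fact~\ref{sylow}, some finite $2$-subgroup $P\leqslant G$ normalises $E$ and induces $D$ on it. Since $G$ is transitive on $A_2$, it is enough to find $t$ for one pair $(a,b)$.

\emph{Suppose that $\operatorname{char}k\neq2$.} Define distinct characters $\chi_i:P\to\{\pm1\}$ by $xv_i=\chi_i(x)v_i$. The orthogonal idempotents $e_i=|P|^{-1}\sum_{x\in P}\chi_i(x)x$ give connected definable subgroups $e_iV\ni v_i$ whose sum is direct. So $m\leqslant n$. If $m=n\geqslant2$, then these subgroups are lines and their sum is $V$. An element $t\in P$ with $\chi_2(t)=-1$ and $\chi_i(t)=1$ for $i\neq2$ is then a reflection, and we take $(a,b)=(v_1+v_2,-2v_2)$.

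\emph{Suppose that $\operatorname{char}k=2$.} The augmentation ideal $I$ of $k[P]$ is finite and nilpotent. So the subgroups $I^jV$ are definable and connected, and they decrease strictly until they reach $0$. For $i<m$, choose $x_i\in P$ which sends $v_i$ to $v_i+v_{i+1}$ and fixes the other basis vectors. Then
\[
0\neq v_m=(x_{m-1}-1)\cdots(x_1-1)v_1\in I^{m-1}V,
\]
so $m\leqslant n$. If $m=n\geqslant2$, then $I^{n-1}V$ is a line and $I^nV=0$. Let $t$ be the iterated commutator $[x_1,\dots,x_{n-1}]$, with $t=x_1$ if $n=2$. The usual relations between elementary matrices give $tv_1=v_1+v_n$. Induction with the identity
\[
[x,y]-1=x^{-1}y^{-1}\bigl((x-1)(y-1)-(y-1)(x-1)\bigr)
\]
gives $t-1\in I^{n-1}$. Therefore $(t-1)V=I^{n-1}V$ and $(t^2-1)V=(t-1)^2V=0$. So $t$ is a reflection, and we take $(a,b)=(v_1,v_n)$.
\end{proof}

\section{A Linearisation Theorem}\label{linearisation}

We keep the assumptions of Section~\ref{reflections}, and suppose in addition that the action is faithful and generically $n$-transitive. For $a\in A_1$ put
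\[
L(a)=C_V(G_a)^\circ.
\]
Note that $L(ga)=gL(a)$ for $g\in G$. Fix $v\in A_1$. Since $A_1$ is generic, every element of $V$ is a sum of two elements of $A_1=Gv$.

\begin{lemma}\label{line}
The subgroup $L(v)$ is a line containing $v$. It equals $L_s$ for every reflection $s$ with $v\in L_s$.
\end{lemma}

\begin{proof}
If $n=1$, then $G_v$ centralises $V$ by Lemma~\ref{fitting}, and there is nothing more to prove. Let $n\geqslant2$ and put $X=G_v^\circ$. By Lemma~\ref{orbits}, $X$ is generically $(n-1)$-transitive on $V$ and on its non-trivial quotients by definable $X$-invariant subgroups. So Proposition~\ref{existence} gives:
\begin{equation}\label{small}
\text{proper definable $X$-invariant subgroups of $V$ have rank at most $1$.}
\end{equation}

By the same proposition there are reflections $s$ with $v\in L_s$; let $s$ be any one. We choose a reflection $t$ fixing $v$ as follows. In characteristic $2$, take $t=s$. Otherwise, pick $b$ with $(v,b)\in A_2$ and put $a=(v-b)/2$. Then $(a,b)\in A_2$, and we take $t$ with $ta=a+b$. As $tb=-b$, this reflection fixes $2a+b=v$. In this second case $X$ does not normalise $L_t$, because $b\in L_t$ and the $X$-orbit of $b$ is generic in $V$.

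For $x\in X$, the line $xL_s$ of the reflection $xsx^{-1}$ contains $v$. By Lemma~\ref{pair},
\[
xL_s\leqslant C_V(t)\qquad\text{or}\qquad x^{-1}L_t\leqslant C_V(s).
\]
Since $X$ is connected, the set $Y=\{x\in X:xL\leqslant C\}$ is generic in $X$ for one of the two pairs $(L,C)=(L_s,C_V(t))$ and $(L,C)=(L_t,C_V(s))$. By finiteness of rank, the $X$-invariant subgroup $M=\sum_{x\in X}xL$ is a finite sum $x_1L+\dots+x_rL$, so it is definable and connected. For $y\in\bigcap_iYx_i^{-1}$ we get $M=yM\leqslant C<V$. Now (\ref{small}) gives $M=L$. Thus $X$ normalises $L_s$ or $L_t$, and by the choice of $t$ it normalises $L_s$.

By Lemma~\ref{fitting}, $X$ centralises $L_s$. Since $C_V(X)\neq V$, it follows from (\ref{small}) that $L_s=C_V(X)^\circ$. Hence $G_v$ normalises $L_s$, and centralises it by Lemma~\ref{fitting} again. So $L_s\leqslant L(v)\leqslant C_V(X)^\circ=L_s$.
\end{proof}

\begin{lemma}\label{scalars}
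For each $w\in L(v)$ there is a unique endomorphism $c_w$ of $V$ which commutes with $G$ and sends $v$ to $w$. The map $(w,x)\mapsto c_w(x)$ is definable.
\end{lemma}

\begin{proof}
Uniqueness holds because $Gv$ generates $V$. As $G_v$ fixes $w$, we may define $c_w$ on $A_1$ by $c_w(gv)=gw$. This map commutes with $G$, depends additively on $w$, and satisfies $c_w(a)\in L(a)$. It suffices to show that
\begin{equation}\label{sums}
\text{for $a_1,\dots,a_r\in A_1$, the sum $\textstyle\sum_ic_w(a_i)$ depends only on $\textstyle\sum_ia_i$.}
\end{equation}
Indeed, the rule $a+a'\mapsto c_w(a)+c_w(a')$, for $a,a'\in A_1$, then extends $c_w$ to the required endomorphism, definably in $w$.

If $n=1$, then $G_v$ centralises $L(v)=V$, so $G_v=1$. Thus $G$ is in definable bijection with $A_1$, has rank and degree $1$, and is abelian by Fact~\ref{reineke}. Write $w=hv+h'v$ with $h,h'\in G$. Then $c_w$ is the restriction of the endomorphism $h+h'$, and (\ref{sums}) follows.

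Let $n\geqslant2$. For $(a,b)\in A_2$, the vectors $a$, $b$ and $a+b$ lie in $A_1$, and we put
\[
\delta(w)=c_w(a+b)-c_w(a)-c_w(b).
\]
Take a reflection $t$ with $ta=a+b$. Then $L_t=L(b)$ by Lemma~\ref{line}, and so
\[
\delta(w)=(t-1)c_w(a)-c_w(b)\in L(b).
\]
By symmetry, $\delta(w)\in L(a)$. The lines $L(a)$ and $L(b)$ are distinct, since $G_a$ centralises $L(a)$ and moves $b$. So $\delta$ is a definable homomorphism from the connected group $L(v)$ to the finite group $L(a)\cap L(b)$, and $\delta=0$.

Now let $a_1,\dots,a_r\in A_1$. By Lemma~\ref{orbits}(c) and (d), for all $y$ in a generic subset of $V$, every pair $(y+a_1+\dots+a_{i-1},a_i)$ lies in $A_2$. For such $y$, we have just shown that
\[
c_w(y+a_1+\dots+a_r)-c_w(y)=c_w(a_1)+\dots+c_w(a_r).
\]
The same $y$ can be used for any two given sums, which proves (\ref{sums}).
\end{proof}

\begin{theorem}\label{field}
Under the assumptions of this section, $F=\{c_w:w\in L(v)\}$ is a definable algebraically closed field of rank $1$. It makes $V$ definably into a vector space on which $G$ acts linearly.
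\end{theorem}

\begin{proof}
Each $c_w$ is definable and commutes with $G_v$, so it maps $L(v)=C_V(G_v)^\circ$ into itself. By the uniqueness in Lemma~\ref{scalars},
\[
c_w+c_{w'}=c_{w+w'},\qquad c_wc_{w'}=c_{c_w(w')},\qquad c_v=1.
\]
Thus $F$ is a definable ring whose additive group is a copy of the line $L(v)$.

If $w\neq0$, then $c_wV$ is an infinite definable $G$-invariant subgroup. It equals $V$, for otherwise $G$ would be generically $n$-transitive on a non-trivial quotient of rank less than $n$, contrary to Proposition~\ref{existence}. So $F$ has no zero divisors. Multiplication by a non-zero element is therefore injective on $F$, hence surjective, and $F$ is a division ring. Its multiplicative group has rank and degree $1$, so $F$ is commutative by Fact~\ref{reineke} and algebraically closed by Fact~\ref{macintyre}. The last assertion is contained in Lemma~\ref{scalars}.
\end{proof}

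\section{Proof of Theorem \ref{main}}

Let $G$, $V$ and $m$ be as in Theorem~\ref{main}. As in \cite{bbsolvable}, we first pass to an abelian quotient. Among the proper connected definable $G^\circ$-invariant subgroups of $V$ containing $[V,V]$, choose $U$ of maximal rank, and put $W=V/U$. Then $W$ is a non-trivial connected abelian group whose proper definable $G^\circ$-invariant subgroups are finite. By Lemma~\ref{orbits}, $G^\circ$ is generically $m$-transitive on $W$. In particular $C_W(G^\circ)$ is proper, hence finite.

For each prime $p$, the connected subgroup $pW$ is $0$ or $W$. So $W$ has prime exponent or is divisible. In the second case the subgroups $\{x\in W:rx=0\}$, $r\geqslant1$, are finite, so $G^\circ$ centralises them. The torsion subgroup of $W$ is then finite and divisible, hence trivial. Proposition~\ref{existence} now applies to $W$ in both cases, and gives
\[
m\leqslant\rk(W)\leqslant\rk(V)\leqslant m.
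\]
Therefore $\rk(V)=m$, and the connected group $U$ is trivial.

So $V=W$ is abelian, and Theorem~\ref{field} applies to the action of $G$ on $V$. As $\rk(F)=1$, the dimension of $V$ over $F$ is $m$, and a choice of basis identifies $G$ with a definable subgroup of $\GL_m(F)$. We have $\rk(G)\geqslant\rk(A_m)=m^2$, while the set of all $m\times m$ matrices over $F$ has rank $m^2$ and degree $1$. Hence $G$ has only one coset in $\GL_m(F)$; that is, $G=\GL_m(F)$. \hfill$\Box$

\end{document}
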